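\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\title{On Leray complexes between two nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Holmsen and Hubard asked whether a $d$-Leray complex can always be inserted between the nerve of a family of convex sets in $\R^m$ and the nerve of their images under a continuous map to $\R^d$. We show that the answer is negative whenever $m>d\geq 2$. Already for maps to the plane, every intermediate complex may have Leray number at least $m$, which is best possible.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

The nerve of a family of non-empty sets $C_1,\ldots,C_n$ is the simplicial complex on $\{1,\ldots,n\}$ whose faces index the subfamilies with a common point. A complex $L$ is $t$-Leray if $\widetilde H_j(L[S];\mathbb{Q})=0$ for all $j\geq t$ and all induced subcomplexes $L[S]$. The least such $t$ is the Leray number of $L$. The nerve of a family of convex sets in $\R^m$ is $m$-Leray \cite{W}, and this property alone accounts for much of combinatorial convexity. It implies Helly's theorem, the fractional Helly and $(p,q)$ theorems \cite{AKMM}, and the colorful Helly theorem \cite{KM}.

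An overlap version of a Helly-type theorem concerns convex sets in $\R^m$ together with a continuous map $f\colon\R^m\to\R^d$. Its hypothesis is that of the $d$-dimensional theorem, and its conclusion provides a fiber of $f$ meeting many of the sets, in place of a point lying in them. Statements of this kind were introduced by Holmsen and Hubard \cite{HH}, following the work of Gromov \cite{G} and Karasev \cite{Ka}.

Write $K$ for the nerve of the convex sets $C_i$ and $M$ for the nerve of their images $f(C_i)$. Call a complex $L$ \emph{intermediate} if
\[
K\subset L\subset M.
\]
Holmsen and Hubard ask \cite[Problem~20]{HH} whether there is always an intermediate $d$-Leray complex. Such a complex would inherit the hypothesis of a Helly-type theorem from $K$ and pass the conclusion on to $M$, so all the theorems listed above would acquire overlap versions at once. The choice $L=K$ shows that there is always an intermediate $m$-Leray complex. We prove that this trivial bound cannot be improved.

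\begin{theorem}\label{main}
For every $m\geq 2$ there are finitely many convex polytopes in $\R^m$ and a continuous map $f\colon\R^m\to\R^2$ such that every intermediate complex has Leray number at least $m$.
\end{theorem}

The answer to the question is positive if $m\leq d$, with $L=K$. It is also positive if $d=1$, with $L=M$, since the images are then intervals. As $\R^2$ embeds in $\R^d$ for $d\geq 2$, Theorem~\ref{main} gives a negative answer in all the remaining cases. For $m=3$ our example consists of $20$ polytopes.

The number of sets in Theorem~\ref{main} grows quickly with $m$. A second construction, in a space of larger dimension, shows that the Leray number of every intermediate complex can be as large as a power of the number of sets.

\begin{theorem}\label{power}
For every $t\geq 1$ there are at most $4t^2(t+2)^3$ convex polytopes in some $\R^m$ and a continuous map $f\colon\R^m\to\R^2$ such that no intermediate complex is $t$-Leray.
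\end{theorem}

The closest earlier results are positive. The overlap Helly and colorful Helly theorems are proved in \cite{HH}, where the extension to matroid colorings is also asked for. We give this extension in Section~\ref{remarks}. Thus each of these consequences of a positive answer is true, although the answer is negative.

\section{The proofs}

We use the following case of the topological colorful Helly theorem of Kalai and Meshulam \cite[Theorem~1.6]{KM}. A \emph{transversal} of disjoint sets $A_1,\ldots,A_r$ is a set made of one element from each of them.

\begin{theorem}[Kalai--Meshulam]\label{km}
Let $A_1,\ldots,A_{t+1}$ be disjoint non-empty sets of vertices of a $t$-Leray complex $L$. If all their transversals are faces of $L$, then one of the $A_i$ is a face of $L$.
\end{theorem}

Both constructions involve $b$ disjoint ``columns'' and groups of $b$ convex sets, in which each set omits a different column. The next lemma produces a map for which the images of the sets in a group have no common point.

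\begin{lemma}\label{glue}
For $b\geq 3$ there are closed discs $D_0,\ldots,D_{b-1}$ and sets $Z_0,\ldots,Z_{b-1}$ in the plane, with $Z_0\cap\cdots\cap Z_{b-1}=\emptyset$, that have the following property. Suppose we are given
\begin{itemize}
\item disjoint compact sets $B_0,\ldots,B_{b-1}\subset\R^N$ and continuous maps $g_k\colon B_k\to D_k$, and
\item finitely many compact sets $H_\alpha\subset\R^N$ with labels $j(\alpha)\in\{0,\ldots,b-1\}$, such that $H_\alpha\cap B_{j(\alpha)}=\emptyset$ and $H_\alpha\cap H_\beta\subset B_0\cup\cdots\cup B_{b-1}$ for $\alpha\neq\beta$.
\end{itemize}
Then the $g_k$ have a common continuous extension $f\colon\R^N\to\R^2$ with $f(H_\alpha)\subset Z_{j(\alpha)}$ for all $\alpha$.
\end{lemma}

\begin{proof}
Identify the plane with $\mathbb{C}$. Let $Z_j$ consist of the points $z$ with $1\leq|z|\leq 3$ whose argument is at angular distance at least $3\pi/(2b)$ from $2\pi j/b$. This is an annular sector, homeomorphic to a square. Every direction is within $\pi/b$ of one of the directions $2\pi j/b$, so the $Z_j$ have no common point. For $k\neq j$ the point $2e^{2\pi ik/b}$ is interior to $Z_j$. Take for $D_k$ a disc centered at this point, so small that $D_k\subset Z_j$ for all $j\neq k$.

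Put $B=\bigcup_k B_k$ and let $g\colon B\to\R^2$ be the union of the maps $g_k$. Since $H_\alpha$ misses $B_{j(\alpha)}$, the map $g$ sends $H_\alpha\cap B$ into $Z_{j(\alpha)}$. By the Tietze theorem, its restriction to this set extends to a continuous map $H_\alpha\to Z_{j(\alpha)}$. Distinct sets $H_\alpha$ meet only inside $B$, so these extensions and $g$ fit together into a continuous map on the closed set $B\cup\bigcup_\alpha H_\alpha$. A second application of the Tietze theorem extends it to $\R^N$.
\end{proof}

From now on we identify the vertices of a nerve with the members of the family.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $m$, and let $\partial\Delta^m$ denote the boundary of the simplex with $m+1$ vertices. By induction on $r=2,\ldots,m$, we construct a finite family $F_r$ of polytopes in $\R^r$ and a continuous map $f_r\colon\R^r\to\R^2$, with nerves $K_r\subset M_r$, which satisfy the following condition.

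\begin{itemize}
\item[$(*_r)$] If $K_r\subset L\subset M_r$ and no induced subcomplex of $L$ is isomorphic to $\partial\Delta^m$, then there are disjoint sets $A_1,\ldots,A_r\subset F_r$ which are not faces of $L$ and all of whose transversals are faces of $K_r$.
\end{itemize}

This is enough. Indeed, suppose that $K_m\subset L\subset M_m$ and that $L$ is $(m-1)$-Leray. Since $\widetilde H_{m-1}(\partial\Delta^m;\mathbb{Q})\neq0$, the hypothesis of $(*_m)$ holds, and its conclusion contradicts Theorem~\ref{km} with $t=m-1$.

For $r=2$, let $F_2$ consist of the four sides of a square and let $f_2$ be the identity. The two pairs of opposite sides serve as $A_1$ and $A_2$.

Suppose that $F_r$ and $f_r$ have been constructed, and choose a polytope $Q\subset\R^r$ containing all the members of $F_r$. Since $r\geq2$, there is a regular $(m+1)$-gon in $\R^r$. Let $c_0,\ldots,c_m$ be its vertices and put
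\[
Q_k=Q+c_k,\qquad P_j=\conv\bigcup_{k\neq j}Q_k=Q+\conv\{c_k: k\neq j\}.
\]
Take the polygon so large that $P_j\cap Q_j=\emptyset$ for every $j$. In particular, the $Q_k$ are disjoint. The family $F_{r+1}$ in $\R^r\times\R$ is the union of the families of prisms
\[
F^{(k)}=\{(C+c_k)\times[0,m]:C\in F_r\},\qquad k=0,\ldots,m,
\]
and of the group
\[
T=\{H_0,\ldots,H_m\},\qquad H_j=P_j\times\{j\}.
\]

We apply Lemma~\ref{glue} with $b=m+1$ and the columns $B_k=Q_k\times[0,m]$, giving $H_j$ the label $j$. The sets $H_j$ are disjoint, and $H_j$ misses $B_j$. For each $k$, choose an invertible affine map $\varphi_k$ of the plane that takes $f_r(Q)$ into $D_k$, and put
\[
g_k(x,h)=\varphi_k\bigl(f_r(x-c_k)\bigr).
\]
Let $f_{r+1}$ be the extension provided by the lemma. Then $T$ is not a face of $M_{r+1}$, because $f_{r+1}(H_j)\subset Z_j$. Moreover, the subcomplexes of $K_{r+1}$ and $M_{r+1}$ induced on each $F^{(k)}$ are identified with $K_r$ and $M_r$, respectively.

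Now let $L$ satisfy the hypothesis of $(*_{r+1})$. The set $T$ is not a face of $L$, and $L[T]$ is not the boundary of the simplex on $T$. Hence there is an index $k$ such that
\[
A_{r+1}=T\setminus\{H_k\}
\]
is not a face of $L$. Applying $(*_r)$ to $L[F^{(k)}]$, we obtain disjoint non-faces $A_1,\ldots,A_r\subset F^{(k)}$ of $L$ whose transversals are faces of $K_{r+1}$. The prisms in any transversal of $A_1,\ldots,A_r$ contain a common segment $\{x\}\times[0,m]$ with $x\in Q_k$. For $j\neq k$ we have $Q_k\subset P_j$, so this segment meets $H_j$ at the point $(x,j)$. Thus all transversals of $A_1,\ldots,A_{r+1}$ are faces of $K_{r+1}$, which proves $(*_{r+1})$.
\end{proof}

In the second construction, the induction is replaced by a count of lines in a finite affine plane. The cubes with their coordinate slices that appear in it are the standard example showing that the colorful Helly theorem is sharp; see \cite{HH}.

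\begin{proof}[Proof of Theorem~\ref{power}]
Put $b=t+2$ and choose a prime $q$ with $bt<q\leq 2bt$. By a \emph{point} we mean a pair $(k,y)$ with $k\in\{0,\ldots,b-1\}$ and $y\in\mathbb{F}_q$, and we say that it lies in column $k$. By a \emph{line} we mean a set $\{(k,uk+v):0\leq k<b\}$ with $u,v\in\mathbb{F}_q$. There are $bq$ points and $q^2$ lines. Each line has one point in every column, and two lines share at most one point, since $b\leq q$.

For each point $p$ take a cube $I_p=[0,b-1]^q$, whose coordinates $x_\ell$ are indexed by the $q$ lines $\ell$ through $p$. Place these cubes in affinely independent subspaces of some $\R^m$. Every element of their convex hull is then a convex combination $\sum_p\lambda_p x^p$ with $x^p\in I_p$. The coefficients $\lambda_p$ are uniquely determined, and so are the $x^p$ with $\lambda_p>0$.

For a line $\ell$ and $j\in\{0,\ldots,b-1\}$, let $H_{\ell,j}$ be the convex hull of the slices
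\[
\{x\in I_p: x_\ell=j\},\qquad p\in\ell \text{ not in column } j.
\]
These are our polytopes, and there are $bq^2\leq 4t^2(t+2)^3$ of them. By the uniqueness just noted, $H_{\ell,j}$ misses all the cubes in column $j$, and $H_{\ell,j}\cap H_{\ell,j'}=\emptyset$ for $j\neq j'$. For the same reason, if $\ell\neq\ell'$, then $H_{\ell,j}$ and $H_{\ell',j'}$ can meet only inside the cube of the common point of $\ell$ and $\ell'$.

Lemma~\ref{glue} therefore applies, with $B_k$ the union of the cubes in column $k$, with constant maps $g_k$, and with the label $j$ on $H_{\ell,j}$. It gives a map $f\colon\R^m\to\R^2$ for which none of the groups $T_\ell=\{H_{\ell,0},\ldots,H_{\ell,b-1}\}$ is a face of $M$.

Suppose that $L$ is an intermediate $t$-Leray complex. For a point $p\in\ell$ in column $k$, put
\[
A(p,\ell)=T_\ell\setminus\{H_{\ell,k}\},
\]
and call the pair $(p,\ell)$ \emph{missing} if $A(p,\ell)$ is not a face of $L$.

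Every line belongs to a missing pair. Otherwise $L[T_\ell]$ would be the boundary of a $(t+1)$-simplex, which has non-zero reduced homology in degree $t$.

On the other hand, fix a point $p$. The sets $A(p,\ell)$ with $\ell\ni p$ are disjoint. All their transversals are faces of $K$, since slices of $I_p$ in different coordinate directions have a common point. By Theorem~\ref{km}, the point $p$ belongs to at most $t$ missing pairs.

Counting the missing pairs in these two ways gives $q^2\leq bq\cdot t$, contrary to the choice of $q$.
\end{proof}

\section{Further remarks}\label{remarks}

For $m=3$ the first example has a simple explanation. Suppose that convex sets in the plane have all the intersections prescribed by $K_3$, and that the sets corresponding to opposite sides of each square are disjoint. Four applications of the colorful Helly theorem show that any three members of $T$ meet, and Helly's theorem then gives a point in all four. Each of the two theorems has an overlap version, but these versions cannot be composed. The first provides common fibers, whereas the second requires common points.

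\medskip

The examples are stable. A small thickening of the polytopes removes no face from $K$. By compactness, a small thickening together with a small uniform change of $f$ near the polytopes adds no face to $M$. Hence in Theorems~\ref{main} and~\ref{power} the sets may be taken to have non-empty interior, and $f$ may be taken polynomial or piecewise linear. The theorems also hold for Leray numbers over any field, since these are no smaller than the rational ones.

\medskip

As in \cite{HH}, one may replace $\R^d$ by a locally finite polyhedron $Y$. If $\dim Y\geq2$, then $Y$ contains a copy of the plane and both theorems apply. If $Y$ is a graph, there is always an intermediate $1$-Leray complex. Indeed, $f$ lifts to a map $\tilde f$ from $\R^m$ to a tree covering a component of $Y$. The nerve $L$ of the sets $\tilde f(C_i)$ is intermediate. Choose a point in each non-empty intersection of these sets, and replace each set by the subtree spanned by the chosen points that it contains. This does not change $L$. By the nerve theorem, every induced subcomplex of $L$ is then homotopy equivalent to a forest.

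\medskip

Finally, the matroid form of the theorem of Kalai and Meshulam does have an overlap version. The argument below has the pattern of the Sperner-type proof of Aharoni and Haxell \cite{AH}, and the map $h$ in it is the one constructed in \cite[Section~3]{HH}.

\begin{proposition}
Let $C_1,\ldots,C_n$ be non-empty compact convex sets in $\R^m$ with nerve $K$, and let $f$ be a continuous map from $\R^m$ to a $d$-dimensional locally finite polyhedron $Y$. Suppose that all independent sets of a matroid $\mathcal M$ on $\{1,\ldots,n\}$ are faces of $K$. Then for some $y\in Y$ the set $\{i: y\notin f(C_i)\}$ has rank at most $d$ in $\mathcal M$.
\end{proposition}

\begin{proof}
Suppose not. Let $B=\conv\bigcup_i C_i$, and let $Y_0\subset Y$ be a finite subcomplex containing $f(B)$. Every point of $Y_0$ has a neighborhood that misses $f(C_i)$ for all $i$ in some independent set of size $d+1$. After subdividing $Y_0$, we can therefore assign to each vertex $v$ an independent set $J_v$ of size $d+1$ such that $f(C_i)$ misses the closed star of $v$ for all $i\in J_v$. For a simplex $\eta$ put $S(\eta)=\bigcup_{v\in\eta}J_v$. This set grows with $\eta$, and $f(C_i)\cap\eta=\emptyset$ for all $i\in S(\eta)$.

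The complex of independent sets of a matroid of rank $\rho$ is $(\rho-2)$-connected \cite{B}. Hence the complex $\mathcal M[S(\eta)]$ of independent subsets of $S(\eta)$ is $(d-1)$-connected. By induction on skeleta we obtain a map $g\colon Y_0\to|\mathcal M|$ with $g(\eta)\subset|\mathcal M[S(\eta)]|$ for all $\eta$.

Define $h\colon|\mathcal M|\to B$ by sending the barycenter of each face $\tau$ to a point of $\bigcap_{i\in\tau}C_i$ and extending affinely over the barycentric subdivision. By convexity, $h(\tau)\subset\bigcup_{i\in\tau}C_i$.

By Brouwer's theorem, the map $h\circ g\circ f\colon B\to B$ has a fixed point $x$. If $\eta$ is a simplex containing $f(x)$, then $x\in C_i$ for some $i\in S(\eta)$. This contradicts $f(C_i)\cap\eta=\emptyset$.
\end{proof}

Theorem~\ref{power} gives a lower bound of order $n^{1/5}$ for families of $n$ sets mapped to the plane. We do not know the best exponent.

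\end{document}
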